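\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lm}{\lambda}
\newcommand{\pgw}{\mathrm{PGW}_{\lambda}}

\title[Half-optimality of local algorithms]{A short proof that local algorithms for independent sets are half-optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rahman and Vir\'ag proved that factor of i.i.d.~independent sets in the $d$-regular tree have density at most $(1+o(1))(\log d)/d$. We give a short, self-contained proof. It takes place on the tree, examines a single run of the algorithm, and rests on Jensen's inequality and the intermediate value theorem. It gives the bound $\big(\log d+O(\sqrt{\log d\,\log\log d})\big)/d$.

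The corresponding theorem for Poisson-Galton-Watson trees is then deduced from the regular case by a coupling.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A local algorithm attaches i.i.d.~labels to the vertices of a graph and lets each vertex decide, from the labelled ball of a fixed radius around it, whether to join the output. In a large random $d$-regular graph nearly all of these balls are trees. The density of the output is therefore that of a \textbf{factor of i.i.d.}~process on the $d$-regular tree. This paper concerns how large that density can be when the output is an independent set.

For large $d$, the largest independent sets in random $d$-regular graphs have density about $2(\log d)/d$, by results of Bollob\'as \cite{Bol} and of Frieze and {\L}uczak \cite{FL}. Greedy local algorithms reach half of this \cite{LW}. A conjecture of Hatami, Lov\'asz and Szegedy \cite{HLS} predicted that better local algorithms would close the gap. Gamarnik and Sudan \cite{GS} refuted it, and Rahman and Vir\'ag \cite{RV} showed that $(\log d)/d$ is the true asymptotic limit, both for regular trees and for Poisson-Galton-Watson trees.

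The proof in \cite{RV} runs the algorithm on $k$ correlated inputs. A first moment count in random graphs and a concentration estimate give inequalities for the intersections of the $k$ outputs, and these are analyzed, in three cases, as $k\to\infty$. The simplest earlier argument that we know is due to Wein \cite{Wein}, who treats low-degree algorithms on Erd\H{o}s-R\'enyi graphs; see also \cite{HS}. He selects the outputs one after another, so that each adds a small prescribed number of new vertices. This removes the case analysis. It still requires an ensemble of correlated inputs, a first moment count of $k$-tuples, and control of the algorithm over the whole ensemble.

The proof given here uses no correlated copies, finite graphs, counting or concentration. We reveal a random portion of the labels, and call a vertex of the independent set \emph{late} if its conditional probability of being chosen is still small. Being small, these probabilities can be multiplied by a large constant. We apply one entropy inequality twice, before and after this multiplication, and add the results.

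Several ingredients have precedents. The entropy inequality is a conditional, two-process form of the edge-vertex inequality \cite{Bow, BS, Rah}. We prove it by the method of Cs\'oka, Harangi and Vir\'ag \cite{CHV}, who reveal the labels in random order and use convexity; their bound for independent sets in the tree is $(2+o(1))(\log d)/d$. The conditional probabilities are essentially the stability variable of \cite{RV}, and tuning a parameter by continuity goes back to \cite{GS}. Setting a small part of the independent set against the rest is Wein's idea. A division into early and late vertices is natural for online algorithms \cite{DKMMW}, and conditional expectations of an algorithm's output are used for Gaussian problems in \cite{HSS}. As far as we know, the rescaling argument, the resulting error term and the reduction of the Poisson-Galton-Watson upper bound to the regular one are new.

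\subsection{Organization of the paper}

Section \ref{sec:regular} states the main result, Theorem \ref{thm:main}, and derives it from the key inequality, Theorem \ref{thm:key}. Section \ref{sec:key} proves that inequality, which completes the proof for regular trees. Section \ref{sec:pgw} treats Poisson-Galton-Watson trees.

\section{Factor of i.i.d.~independent sets in regular trees} \label{sec:regular}

Let $\T_d$ be the $d$-regular tree, $d\geq 3$, with root $o$, and fix a neighbour $o'$ of $o$. Give the vertices i.i.d.~labels $X_v$, uniform on $[0,1]$. A \textbf{factor} is a measurable function of the labels that is invariant under the automorphisms fixing $o$. Evaluating it with each vertex $v$ in the role of the root produces a factor of i.i.d.~process. The process is \textbf{local} if the factor depends only on the labels in a ball of finite radius. We use the same terms for i.i.d.~labels with values in other spaces.

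A factor of i.i.d.~independent set is a $\{0,1\}$-valued process $I=(I_v)$ of this kind in which, almost surely, no two neighbours both have value $1$. Its \textbf{density} is $\E[I_o]$.

\begin{thm} \label{thm:main}
As $d\to\infty$, the supremum of the densities of factor of i.i.d.~independent sets in $\T_d$ is at most
\[ \frac{\log d+O\big(\sqrt{\log d\,\log\log d}\big)}{d}\,. \]
In particular, it is at most $(1+o(1))(\log d)/d$.
\end{thm}

The last assertion is Theorem 2.1 of \cite{RV}. It suffices to consider local processes, for the following standard reason. Let $I'$ consist of the vertices whose conditional probability of lying in $I$, given the labels within distance $r$ of them, exceeds $1/2$. By martingale convergence, $\epsilon_r=\pr[I'_o\neq I_o]\to0$ as $r\to\infty$. Deleting from $I'$ every vertex with a neighbour in $I'$ leaves a local independent set of density at least $\E[I_o]-(d+1)\epsilon_r$.

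\subsection{Key inequality for conditional inclusion probabilities} \label{sec:statement}

For $0\le z\le 1$, and for $x,y\geq0$ with $x+y\leq1$, put
\begin{align*}
h(z)&=-z\log z-(1-z)\log(1-z),\\
M(x,y)&=(1-x-y)\log(1-x-y)-(1-x)\log(1-x)-(1-y)\log(1-y),
\end{align*}
where $0\log0=0$. Thus $h$ is the binary entropy, and $M(x,y)$ is the mutual information between two disjoint events of probabilities $x$ and $y$. We have
\begin{equation} \label{eqn:h}
z\log(1/z)\leq h(z)\leq z\log(e/z),
\end{equation}
and the upper bound is increasing on $[0,1]$. The function $M$ vanishes when $xy=0$, and its mixed second derivative is $1/(1-x-y)$. Hence, for $x,y>0$,
\begin{equation} \label{eqn:M}
M(x,y)=xy\int_0^1\!\!\int_0^1\frac{ds\,ds'}{1-sx-s'y}\;\geq\; xy .
\end{equation}

Call two $[0,1]$-valued processes $x$ and $y$ \textbf{compatible} if $x_o+y_{o'}\leq1$ almost surely. For such a pair define
\[ F(x,y)=\E\big[\,h(x_o)+h(y_{o'})-d\,M(x_o,y_{o'})\,\big]. \]
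The key inequality says that forgetting the same part of every label can only increase $F$.

\begin{thm} \label{thm:key}
Let $x$ and $y$ be compatible local processes built from i.i.d.~labels $(Z_v)$. Let $Y_v=\pi(Z_v)$ for a measurable map $\pi$, and set $\bar x_v=\E[x_v\mid Y]$ and $\bar y_v=\E[y_v\mid Y]$. Then $\bar x$ and $\bar y$ are compatible, and
\[ F(x,y)\leq F(\bar x,\bar y). \]
In particular, taking $\pi$ constant, $F(x,y)\leq F(\E[x_o],\E[y_o])$.
\end{thm}

\paragraph{\textbf{Relation to the bound of Bollob\'as}}
If $x$ and $y$ are $\{0,1\}$-valued then $F(x,y)=0$. So for two local sets of densities $\alpha$ and $\beta$ with no edge between them, Theorem \ref{thm:key} and \eqref{eqn:M} give
\begin{equation} \label{eqn:twosets}
d\alpha\beta\leq h(\alpha)+h(\beta).
\end{equation}
Taking both sets to be one independent set of density $\rho>0$, we obtain
\begin{equation} \label{eqn:bollobas}
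d\rho\leq2\log(e/\rho),
\end{equation}
which is asymptotically the bound of \cite{Bol}. The factor $2$ comes from the two terms on the right of \eqref{eqn:twosets}. If $\beta$ were much larger than $\alpha$, then $h(\alpha)$ would be negligible and the factor would disappear. The rescaled late vertices will play the part of such a larger set.

\subsection{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:key}} \label{sec:proof}

Let $0<\delta<1$, and let $I$ be a local independent set of density $\rho$ with $0<\rho\leq\delta^3$. We show that
\begin{equation} \label{eqn:goal}
(1-\delta)^2\,d\rho\;\leq\;(1+\delta)\log\frac e\rho+\frac4\delta\log\frac e\delta\,.
\end{equation}

This implies the theorem. Indeed, we may assume that $\rho\geq e/d$, so that $\log(e/\rho)\leq\log d$. Take $\delta=\sqrt{\log\log d/\log d}$. By \eqref{eqn:bollobas}, the condition $\rho\leq\delta^3$ holds for all large $d$, and then \eqref{eqn:goal} gives $d\rho\leq\log d+O(\sqrt{\log d\,\log\log d})$.

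\medskip
\paragraph{\textbf{Step 1: early and late vertices}}
Reveal each label independently with probability $t$. Formally, let $Z_v=(X_v,U_v)$, where the $U_v$ are further independent uniform variables. Let $Y_v=X_v$ if $U_v<t$, and let $Y_v$ be a blank symbol otherwise. Put
\[ p_v=\E[I_v\mid Y]. \]
This is a local process, obtained by averaging the factor over the hidden labels.

The quantity $\E[p_o\one\{p_o\leq\delta^3\}]$ is a polynomial in $t$, as one sees by conditioning on which of the finitely many relevant labels are revealed. It equals $\rho$ at $t=0$, where $p_o=\rho$. It equals $0$ at $t=1$, where $p_o=I_o$. Fix a $t$ at which it equals $\delta\rho$.

Split $I$ into its early and late parts,
\[ A_v=I_v\one\{p_v>\delta^3\},\qquad B_v=I_v\one\{p_v\leq\delta^3\}. \]
Their conditional expectations given $Y$ are
\[ a_v=p_v\one\{p_v>\delta^3\},\qquad b_v=p_v\one\{p_v\leq\delta^3\}, \]
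with means $(1-\delta)\rho$ and $\delta\rho$. Since $I$ is an independent set, $A$ and $B$ are compatible. Theorem \ref{thm:key} gives $0=F(A,B)\leq F(a,b)$, that is,
\begin{equation} \label{eqn:first}
d\,\E[M(a_o,b_{o'})]\leq\E[h(a_o)]+\E[h(b_o)].
\end{equation}

\medskip
\paragraph{\textbf{Step 2: rescaling}}
Define local processes
\[ x_v=(1-\delta)\,a_v,\qquad y_v=b_v/\delta^2, \]
with means $(1-\delta)^2\rho$ and $\rho/\delta$. They are compatible because $x_v\leq1-\delta$ and $y_v\leq\delta$. The second assertion of Theorem \ref{thm:key}, with \eqref{eqn:M} and $h(x_o)\geq0$, gives
\begin{equation} \label{eqn:second}
d\,(1-\delta)^2\rho^2/\delta\;\leq\; h\big((1-\delta)^2\rho\big)+h(\rho/\delta)-\E[h(y_o)]+d\,\E[M(x_o,y_{o'})].
\end{equation}
To bound the last term, note that $\delta^2x_oy_{o'}=(1-\delta)a_ob_{o'}$ and that, for $s,s'\in[0,1]$,
\[ 1-sx_o-s'y_{o'}\;\geq\;(1-\delta)(1-sa_o)\;\geq\;(1-\delta)(1-sa_o-s'b_{o'}). \]
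The integral formula \eqref{eqn:M} therefore shows that
\begin{equation} \label{eqn:scaling}
\delta^2M(x_o,y_{o'})\leq M(a_o,b_{o'}).
\end{equation}

\medskip
\paragraph{\textbf{Step 3: adding the inequalities}}
Multiply \eqref{eqn:second} by $\delta^2$, and apply \eqref{eqn:scaling} and then \eqref{eqn:first}:
\[ \delta(1-\delta)^2d\rho^2\leq\delta^2h\big((1-\delta)^2\rho\big)+\delta^2h(\rho/\delta)+\E\big[h(b_o)-\delta^2h(b_o/\delta^2)\big]+\E[h(a_o)]. \]
By \eqref{eqn:h}, the four terms on the right are at most
\[ \delta^2\rho\log\frac e\rho,\qquad\delta\rho\log\frac{e\delta}\rho,\qquad\delta\rho\log\frac e{\delta^2},\qquad\rho\log\frac e{\delta^3}, \]
respectively. For the third we used $b\log(e/b)-b\log(\delta^2/b)=b\log(e/\delta^2)$. For the fourth we used that $a_o$ is either $0$ or larger than $\delta^3$. Dividing by $\delta\rho$, we get
\[ (1-\delta)^2d\rho\leq(1+\delta)\log\frac e\rho+\log\frac e\delta+\frac1\delta\log\frac e{\delta^3}, \]
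and \eqref{eqn:goal} follows. \qed

\section{Revealing the labels: proof of Theorem \ref{thm:key}} \label{sec:key}

Compatibility is preserved by conditional expectation, so only the inequality needs proof. Expanding the definitions gives
\[ h(x)-M(x,y)=(1-y)\,h\Big(\frac x{1-y}\Big). \]
Since $h$ is concave, so is the function $(x,z)\mapsto z\,h(x/z)$. Hence $h(x)-M(x,y)$ is jointly concave in $(x,y)$. By symmetry, so is $h(y)-M(x,y)$.

Let $r$ bound the radii of the two factors, and let $W$ be the finite set of vertices within distance $r$ of $o$ or $o'$. For $S\subset W$, let $x^S$ and $y^S$ be the conditional expectations of $x_o$ and $y_{o'}$ given $Y$ and $(Z_v)_{v\in S}$. Put
\[ \phi_1(S)=\E[h(x^S)],\qquad\phi_2(S)=\E[h(y^S)],\qquad\psi(S)=\E[M(x^S,y^S)]. \]
Let $S_t$ contain each vertex of $W$ independently with probability $t$. For any function $\phi$ on subsets of $W$, the chain rule gives
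\[ \frac{d}{dt}\,\E[\phi(S_t)]=\sum_{w\in W}D_w\phi,\quad\text{where}\quad D_w\phi=\E\big[\phi(S_t\cup\{w\})-\phi(S_t\setminus\{w\})\big]. \]
The function $\E[(\phi_1+\phi_2-d\psi)(S_t)]$ equals $F(\bar x,\bar y)$ at $t=0$ and $F(x,y)$ at $t=1$. It is therefore enough to show that
\begin{equation} \label{eqn:derivative}
d\sum_{w\in W}D_w\psi\;\geq\;\sum_{w\in W}D_w\phi_1+\sum_{w\in W}D_w\phi_2 .
\end{equation}

Adding a vertex to $S$ is a martingale step for the pair $(x^S,y^S)$. Jensen's inequality, applied to $h$ and to the two concave functions above, gives
\begin{equation} \label{eqn:jensen}
D_w\phi_i\leq0\quad\text{and}\quad D_w\psi\geq D_w\phi_i\qquad(w\in W,\ i=1,2).
\end{equation}

The value $\phi_1(S)$ depends only on the part of $S$ within distance $r$ of $o$, and it is invariant under automorphisms fixing $o$. So $D_w\phi_1$ depends only on the distance from $w$ to $o$, and vanishes if that distance exceeds $r$. Let $W'$ be the set of vertices of $W$ that are closer to $o'$ than to $o$. It contains exactly a $1/d$ fraction of each sphere about $o$ of radius $1,\dots,r$. With \eqref{eqn:jensen}, this yields
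\[ d\sum_{w\in W'}D_w\psi\;\geq\;d\sum_{w\in W'}D_w\phi_1\;=\sum_{w\in W\setminus\{o\}}D_w\phi_1\;\geq\;\sum_{w\in W}D_w\phi_1 . \]
Exchanging the roles of $o$ and $o'$ gives $d\sum_{w\in W\setminus W'}D_w\psi\geq\sum_{w\in W}D_w\phi_2$. The sum of these two inequalities is \eqref{eqn:derivative}. \qed

\section{Factor of i.i.d.~independent sets in Poisson-Galton-Watson trees} \label{sec:pgw}

Let $\pgw$ be the Galton-Watson tree with root $o$ and Poisson$(\lm)$ offspring, carrying i.i.d.~uniform labels. It is the local limit of Erd\H{o}s-R\'enyi graphs of average degree $\lm$, so it governs local algorithms on those graphs.

As in \cite{RV}, a factor is now a measurable, isomorphism-invariant, $\{0,1\}$-valued function of rooted labelled balls of some finite radius. It defines a factor of i.i.d.~independent set $I$ if the vertices at which it takes the value $1$ almost surely form an independent set. The density of $I$ is $\pr[o\in I]$. Let $\rho^*(\lm)$ be the supremum of these densities.

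\begin{thm} \label{thm:pgw}
As $\lm\to\infty$,
\[ \log(1+\lm)\;\leq\;\lm\,\rho^*(\lm)\;\leq\;\log\lm+O\big(\sqrt{\log\lm\,\log\log\lm}\big). \]
In particular, $\rho^*(\lm)=(1+o(1))(\log\lm)/\lm$.
\end{thm}

The last assertion is Theorem 4.1 of \cite{RV}. There the upper bound is proved by a second first moment argument, and the lower bound by simulating a regular tree from $\pgw$. We simulate in the opposite direction, which makes the upper bound a consequence of Theorem \ref{thm:main}.

\subsection{An upper bound from regular trees} \label{sec:pgwupper}

For an integer $d$ with $3\leq d<\lm$, put
\[ \kappa=\pr[\mathrm{Poisson}(\lm)\geq d],\qquad q=d\kappa/\lm,\qquad m=d(1-q). \]

\begin{lem} \label{lem:coupling}
Let $I$ be a factor of i.i.d.~independent set in $\pgw$, and let $\rho'=\pr[o\in I\mid\deg o\geq d]$. Then $\T_d$ has a factor of i.i.d.~independent set of density at least
\[ \rho'-m\Big(2\rho'+\frac dm\,e^{-m/3}\Big)^2 . \]
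\end{lem}

\begin{proof}
We first find a percolation cluster of $\T_d$ inside $\pgw$. Independently, let each vertex of degree at least $d$ pick $d$ of its edges uniformly at random. The other vertices pick none. Call an edge \emph{open} if both of its ends pick it.

Write $\mu_k=e^{-\lm}\lm^k/k!$, and let $N$ be a Poisson$(\lm)$ variable conditioned to be at least $d$. For $k\geq d$, a non-root vertex has degree $k$ and picks the edge to its parent with probability
\[ \mu_{k-1}\cdot\frac dk=\frac d\lm\,\mu_k . \]
So it picks that edge with probability $q$, and given that it does, its degree is distributed as $N$. Let $\nu$ be the law of the subtree rooted at this vertex, given that it does not pick that edge.

Condition on $\deg o\geq d$ and explore the open cluster of $o$ outwards. The degree of each vertex reached is an independent copy of $N$. Its $N-d$ unpicked edges lead to independent copies of $\pgw$. Each of its picked edges leading away from $o$ is independently open with probability $q$, and otherwise leads to an independent tree of law $\nu$.

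We now build the same object from $\T_d$. Declare each edge of $\T_d$ open with probability $q$ and closed otherwise, independently. Join each vertex $v$ to the roots of $N_v-d$ copies of $\pgw$, where $N_v$ is a copy of $N$. For each closed edge at $v$, also join $v$ to the root of a tree of law $\nu$. All these choices are independent. Delete the closed edges, and give all vertices i.i.d.~uniform labels. By the preceding paragraph, the component of any vertex of $\T_d$, rooted at that vertex, is a labelled $\pgw$ conditioned on its root having degree at least $d$. Apply the factor of $I$ in this forest, and let $J$ be the set of vertices of $\T_d$ that it selects.

The set $J$ is a factor of i.i.d.~on $\T_d$. Indeed, one uniform label at $v$ can encode, as independent pieces, a new label for $v$, the number $N_v$, two sequences of labelled trees to be attached, and a uniform variable $U_v$. Take the edge $uv$ to be open when $(U_u+U_v)\bmod1<q$. These sums are i.i.d.~uniform because $\T_d$ has no cycles.

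The density of $J$ is $\rho'$, and almost surely no open edge has both ends in $J$. Given that $oo'$ is closed, the events $o\in J$ and $o'\in J$ depend on opposite sides of that edge. They are thus conditionally independent, with a common probability $s$. Deleting from $J$ every vertex with a neighbour in $J$ therefore leaves an independent set of density at least $\rho'-d(1-q)s^2=\rho'-ms^2$.

Finally, the number $C$ of closed edges at $o$ is binomial with mean $m$. By symmetry and the Chernoff bound,
\[ ms=\E\big[C\,\one\{o\in J\}\big]\leq2m\rho'+d\,\pr[C>2m]\leq2m\rho'+de^{-m/3}.\qedhere \]
\end{proof}

To prove the upper bound in Theorem \ref{thm:pgw}, let $I$ have density $\rho$. We may assume that $\rho\leq2(\log\lm)/\lm$. Otherwise, independent thinning would produce a set of exactly that density, which the bound below excludes for large $\lm$.

Take $d=\lfloor\lm-\lm^{3/4}\rfloor$. The Chernoff bound gives $1-\kappa\leq e^{-\sqrt\lm/2}$. Hence $m=(1+o(1))\lm^{3/4}$ and $\rho'=\rho+O(e^{-\sqrt\lm/2})$. The amount subtracted in Lemma \ref{lem:coupling} is then $O(\lm^{-5/4}\log^2\lm)$, and Theorem \ref{thm:main} gives
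\[ \rho\leq\frac{\log d+O\big(\sqrt{\log d\,\log\log d}\big)}d+O\big(\lm^{-5/4}\log^2\lm\big). \]
Since $d=\lm(1-O(\lm^{-1/4}))$, this is the required bound.

\subsection{A lower bound from the greedy algorithm} \label{sec:pgwlower}

We include the classical computation for completeness; see \cite{KMMS} for a general treatment. Call a path \emph{descending} if its labels decrease. Given that $o$ has label $t$, the expected number of descending paths of length $r$ from $o$ is $(\lm t)^r/r!$. So almost surely only finitely many descending paths start at $o$. At every vertex with this finiteness property, the following recursive rule is well defined: accept the vertex if and only if no neighbour with a smaller label is accepted.

Let $g(t)$ be the probability that $o$ is accepted given that its label is $t$, and let $G(t)=\int_0^tg$. The decision of a child with a smaller label than $o$ depends only on that child's subtree. The number of accepted children with label below $t$ is therefore Poisson with mean $\lm G(t)$, and $G'(t)=g(t)=e^{-\lm G(t)}$. It follows that $o$ is accepted with probability $G(1)=\log(1+\lm)/\lm$.

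Keep only the accepted vertices from which no descending path of length $r$ starts. They form an independent set given by a factor of radius $r$, and its density tends to $G(1)$ as $r\to\infty$. This proves the lower bound in Theorem \ref{thm:pgw}. \qed

\section{Concluding remarks} \label{sec:conclusion}

Let $\rho_d$ be the supremum in Theorem \ref{thm:main}. Lauer and Wormald \cite{LW} construct local independent sets in $\T_d$ with densities approaching $\frac12\big(1-(d-1)^{-2/(d-2)}\big)$. Together with Theorem \ref{thm:main}, this gives
\[ -o(1)\;\leq\;d\rho_d-\log d\;\leq\;O\big(\sqrt{\log d\,\log\log d}\big). \]
Our error term balances two losses in \eqref{eqn:goal}. The first, of order $\delta\log d$, comes from setting aside the late vertices and rescaling. The second, of order $\delta^{-1}\log(1/\delta)$, comes from the entropy that the early vertices retain after the partial revealing. We do not know the true order of $d\rho_d-\log d$. Does it tend to infinity, and is it $O(\log\log d)$?

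\begin{thebibliography}{99}

\bibitem{BS} \'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures Algorithms \textbf{53} (2018), 389--416.

\bibitem{Bol} B.~Bollob\'as, \emph{The independence ratio of regular graphs}, Proc. Amer. Math. Soc. \textbf{83} (1981), 433--436.

\bibitem{Bow} L.~Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. \textbf{4} (2010), 419--432.

\bibitem{CHV} E.~Cs\'oka, V.~Harangi and B.~Vir\'ag, \emph{Entropy and expansion}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2428--2444.

\bibitem{DKMMW} A.~Dhawan, E.~C.~K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao and T.~L.~H.~Wee, \emph{Half-optimal induced matchings in random graphs: online and low-degree algorithms}, arXiv:2610.40369.

\bibitem{FL} A.~Frieze and T.~{\L}uczak, \emph{On the independence and chromatic numbers of random regular graphs}, J. Combin. Theory Ser. B \textbf{54} (1992), 123--132.

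\bibitem{GS} D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. \textbf{45} (2017), 2353--2376.

\bibitem{HLS} H.~Hatami, L.~Lov\'asz and B.~Szegedy, \emph{Limits of locally-globally convergent graph sequences}, Geom. Funct. Anal. \textbf{24} (2014), 269--296.

\bibitem{HS} B.~Huang and M.~Sellke, \emph{Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427.

\bibitem{HSS} B.~Huang, M.~Sellke and N.~Sun, \emph{Algorithmic threshold for high-dimensional projection pursuit I: general theory}, arXiv:2608.29416.

\bibitem{KMMS} M.~Krivelevich, T.~M\'esz\'aros, P.~Michaeli and C.~Shikhelman, \emph{Greedy maximal independent sets via local limits}, arXiv:1907.07216.

\bibitem{LW} J.~Lauer and N.~Wormald, \emph{Large independent sets in regular graphs of large girth}, J. Combin. Theory Ser. B \textbf{97} (2007), 999--1009.

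\bibitem{Rah} M.~Rahman, \emph{Factor of IID percolation on trees}, SIAM J. Discrete Math. \textbf{30} (2016), 2217--2242.

\bibitem{RV} M.~Rahman and B.~Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. \textbf{45} (2017), 1543--1577.

\bibitem{Wein} A.~S.~Wein, \emph{Optimal low-degree hardness of maximum independent set}, Math. Stat. Learn. \textbf{4} (2021), 221--251.

\end{thebibliography}

\end{document}
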